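# A short proof of global well-posedness for small $H^2$ data for the 2D MHD equations without magnetic diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Pan and Zhu proved that the viscous, non-resistive MHD equations on $\mathbb R^2$ are globally well posed for $H^2$-small perturbations of a constant magnetic field. We give a short, self-contained proof based on two lemmas. The first bounds the components transverse to the background field in $L^2_tL^\infty_x$, with no low-frequency assumption on the data. The second is the usual $H^2$ energy estimate, with an explicit weight on one derivative that cancels the worst nonlinear term.

## 1. Introduction

A perturbation $(u,b)$ of the state with zero velocity and magnetic field $(0,1)$ satisfies

$$
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=b\cdot\nabla b+\partial_2b,\\
\partial_tb+u\cdot\nabla b=b\cdot\nabla u+\partial_2u,\\
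\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{cases}
\qquad x\in\mathbb R^2 .
\tag{1}
$$

**Theorem.** *There are constants $\epsilon_0,C_0>0$ with the following property. If $u_0,b_0\in H^2(\mathbb R^2)$ are divergence free and $\|(u_0,b_0)\|_{H^2}\le\epsilon_0$, then (1) has a unique global solution with $(u,b)\in C([0,\infty);H^2)$ and $u\in L^2_{\rm loc}([0,\infty);H^3)$. It satisfies*

$$
\sup_{t\ge0}\|(u,b)\|_{H^2}^2+\int_0^\infty\Big(\|\nabla u\|_{H^2}^2+\|\partial_2b\|_{H^1}^2+\|(u_1,b_1)\|_{L^\infty}^2\Big)dt\le C_0\|(u_0,b_0)\|_{H^2}^2 .
\tag{2}
$$

*If the data belong to every $H^k$, the solution is smooth.*

Take $\epsilon=\min(\epsilon_0,1/C_0)$. If $\|u_0\|_{H^2}+\|b_0\|_{H^2}\le\epsilon$, the right side of (2) is at most $\epsilon$. The theorem therefore contains the main result of Ding, Pan and Zhu [3, Theorem 1.1], who call these $H^2$ solutions classical.

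### Previous results

Lin, Xu and Zhang [5] constructed global small solutions under an admissibility condition on the magnetic field. Ren, Wu, Xiang and Zhang [7] treated data that are small in $H^8$ and in anisotropic Sobolev spaces of negative order. T. Zhang [10] gave an elementary proof for data that are small in $H^2$ and also satisfy

$$
\big\|e^{-t|\xi|^2}(\hat u_0,\hat b_0)\big\|_{L^2(0,\infty;L^1_\xi)}\ll1 .
\tag{3}
$$

Ding, Pan and Zhu [3] assumed smallness in $H^2$ alone.

The main obstacle in both [10] and [3] is the term $\iint\partial_2u_2\,|\partial_1^2b_2|^2\,dx\,dt$. Both papers substitute the induction equation for $\partial_2u_2$ twice and integrate by parts in time. This leaves the term $\iint b_1\partial_1u_2\,|\partial_1^2b_2|^2\,dx\,dt$.

Zhang controls it by an $L^2_tL^1_\xi$ estimate for $\hat u$ and $\hat b_1$, starting from (3). Ding, Pan and Zhu avoid any $L^2_tL^\infty_x$ bound. They add the two functionals $\iint|u_1\pm b_1|^2|\partial_1^2b_2|^2\,dx\,dt$ to the bootstrap, and estimate them through the evolution of the nonlocal weights $\int_{-\infty}^{x_2}|u_1\pm b_1|^2dy$. Their method has since been extended to other MHD systems [9, 11]. I know of no earlier simplification of their proof.

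### What is new

The proof below replaces these arguments with two observations.

1. **The $L^2_tL^\infty_x$ norm of $(u_1,b_1)$ is controlled by the $L^2$ norm of the data and the dissipation** (Lemma 1). At frequencies $|\xi_2|<|\xi|^2$ this is just the Cauchy–Schwarz inequality. At all other frequencies the linear system decays like the heat equation. No interaction functionals, Elsässer variables or pressure estimates are needed.

2. **The worst term disappears when $\partial_1^2b_2$ is replaced by $(1+b_2)^{-3}\partial_1^2b_2$ in the energy** (Lemma 2). Along the flow, $1+b_2$ is stretched at the rate $\partial_2u_2$, and $\partial_1^2b_2$ at three times that rate. One pointwise identity thus replaces the repeated substitutions of [3, 10].

Inequality (9) below also shows that (3) holds automatically for data that are small in $L^2$. So the theorem of [3] can be deduced from that of [10], a fact that seems to have gone unnoticed. That deduction would rest on the whole of Zhang's proof, and we do not use it. No result of [3] or [10] enters our argument.

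Several ideas are borrowed. The plan of bounding $b_1$ in $L^2_tL^\infty_x$ through its Fourier transform is Zhang's [10], and our weight is a closed form of the substitution used in [10, 3]. It is also in the spirit of Alinhac's ghost weight [1]. The fact that the planar heat flow maps $L^2$ into $L^2_tL^\infty_x$ is well known in Navier–Stokes theory; see Chemin and Gallagher [2, §3]. The cross term in Step 3 of Lemma 2 is standard and appears in [3, 10].

Apart from textbook Sobolev-space tools, we use only the one-dimensional Hardy–Littlewood–Sobolev inequality [4, Theorem 4.3]:

$$
\big\||t|^{-3/4}*g\big\|_{L^2(\mathbb R)}\le C\|g\|_{L^{4/3}(\mathbb R)} .
\tag{HLS}
$$

## 2. Notation

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^2)$. For $k\geq1$ we use the equivalent Sobolev norm
$$\|f\|_{H^k}^2=\|f\|^2+\|\partial_1^kf\|^2+\|\partial_2^kf\|^2 .$$
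Put $z=(u,b)$, $z_j=(u_j,b_j)$ for $j=1,2$, and $z_{\rm in}=(u_0,b_0)$. With $\mathbb P$ the Leray projection, (1) reads

$$
\partial_tu=\Delta u+\partial_2b+\mathbb PF,\qquad \partial_tb=\partial_2u+G,
\tag{4}
$$

where $F=b\cdot\nabla b-u\cdot\nabla u$ and $G=b\cdot\nabla u-u\cdot\nabla b$. Both $F$ and $G$ are divergences of quadratic expressions in $z$, and $\nabla\cdot G=0$.

In Sections 2–4, $z$ is a *smooth* solution on $[0,T]$, meaning that $z\in C^1([0,T];H^k)$ for all $k$. Implicit constants there are absolute. Define the functions of time

$$
E=\|z\|_{H^2},\qquad D=\big(\|\nabla u\|_{H^2}^2+\|\partial_2b\|_{H^1}^2\big)^{1/2},\qquad K=\|z_1\|_{L^\infty},\qquad N=D+K .
$$

The basic energy identity is

$$
\tfrac12\tfrac{d}{dt}\|z\|^2+\|\nabla u\|^2=0 .
\tag{5}
$$

In particular, $\|z(t)\|\le\|z_{\rm in}\|$.

The Leibniz rule and the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ give

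$$
\begin{aligned}
\|fg\|_{H^k}&\lesssim\big(\|f\|_{L^\infty}+\|\nabla f\|_{H^1}\big)\|g\|_{H^k}\qquad(k=1,2),\\
\|[\partial_i^2,f]g\|&\lesssim\|\nabla f\|_{H^2}\|g\|_{H^1}.
\end{aligned}
\tag{6}
$$

Since $\partial_1z_1=-\partial_2z_2$, we have $\|\nabla z_1\|_{H^1}=\|\partial_2z\|_{H^1}\lesssim D$. Every term of $F$ and $G$ has the form $z_1\partial_1z$ or $z_2\partial_2z$. Hence (6) gives

$$
\|F\|_{H^1}+\|G\|_{H^1}\lesssim EN .
\tag{7}
$$

## 3. The transverse components

**Lemma 1.** *Every smooth solution satisfies*
$$
\|K\|_{L^2(0,T)}\lesssim\|z_{\rm in}\|+\|D\|_{L^2(0,T)}+\|z_{\rm in}\|^{1/2}\|D\|_{L^2(0,T)}^{3/2}.
$$

*Proof.* A divergence-free field $v$ satisfies

$$
|\hat v_1(\xi)|=\frac{|\xi_2|}{|\xi|}\,|\hat v(\xi)| .
\tag{8}
$$

We use $K\lesssim\int|\hat z_1|\,d\xi$ and split the integral using the set $\Omega=\{\xi\neq0:|\xi|^2\le|\xi_2|\}$.

**Outside $\Omega$.** In polar coordinates this region is $|\sin\theta|<r$. For each $r$, these angles form a set of measure at most $2\pi r$. By (8) and Cauchy–Schwarz,

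$$
\int_{\Omega^c}|\hat z_1|\,d\xi=\int_{\Omega^c}\frac{|\widehat{\partial_2z}|}{|\xi|}\,d\xi
\lesssim\|\partial_2z\|_{H^1}\Big(\int_0^\infty\frac{2\pi r\cdot r\,dr}{r^2(1+r^2)}\Big)^{1/2}\lesssim D .
$$

**Inside $\Omega$.** The first components of (4) give

$$
\partial_t\hat z_1=A\hat z_1+\hat h,\qquad
A=\begin{pmatrix}-|\xi|^2&i\xi_2\\ i\xi_2&0\end{pmatrix},\qquad h=\big((\mathbb PF)_1,G_1\big).
$$

We have $|\hat F|+|\hat G|\lesssim|\xi|\,|\widehat{z\otimes z}|$. Applying (8) to $\mathbb PF$ and $G$ therefore gives
$$|\hat h|\lesssim|\hat w|,\qquad\text{where } w=\partial_2(z\otimes z).$$

The matrix $M=A+\frac12|\xi|^2\,\mathrm{Id}$ satisfies $M^2=-\omega^2\,\mathrm{Id}$, where $\omega=(\xi_2^2-\frac14|\xi|^4)^{1/2}$. On $\Omega$, its operator norm obeys $|M|\le\frac32|\xi_2|\le\sqrt3\,\omega$. Hence

$$
|e^{tA}|=e^{-t|\xi|^2/2}\,\Big|\cos(\omega t)\,\mathrm{Id}+\frac{\sin(\omega t)}{\omega}M\Big|\le3e^{-t|\xi|^2/2}\qquad\text{on }\Omega .
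$$

Using Duhamel's formula on $\Omega$ and adding the two regions, we get $K\lesssim D+I+J$, where

$$
I(t)=\int_{\mathbb R^2} e^{-t|\xi|^2/2}|\hat z_{\rm in}|\,d\xi,\qquad
J(t)=\int_0^t\!\!\int_{\mathbb R^2} e^{-(t-s)|\xi|^2/2}|\hat w(s,\xi)|\,d\xi\,ds .
$$

**The term $I$.** We follow the usual proof of Hilbert's inequality. Put $f=|\hat z_{\rm in}|$ and use $2f(\xi)f(\eta)\le\frac{|\xi|}{|\eta|}f(\xi)^2+\frac{|\eta|}{|\xi|}f(\eta)^2$. Then

$$
\int_0^\infty I^2dt=\iint\frac{2f(\xi)f(\eta)}{|\xi|^2+|\eta|^2}\,d\eta\,d\xi
\le2\int f(\xi)^2\int\frac{|\xi|\,d\eta}{|\eta|(|\xi|^2+|\eta|^2)}\,d\xi=2\pi^2\|f\|^2 .
\tag{9}
$$

Thus $\|I\|_{L^2(0,T)}\lesssim\|z_{\rm in}\|$.

**The term $J$.** We use Minkowski's inequality and Plancherel's theorem in $x_2$, then the inequality $\|g\|_{L^\infty(\mathbb R)}^2\lesssim\|g\|_{L^2(\mathbb R)}\|g'\|_{L^2(\mathbb R)}$, and then Hölder's inequality in $x_1$:

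$$
\sup_{\xi_1}\|\hat w\|_{L^2_{\xi_2}}\lesssim\int\|w\|_{L^2_{x_2}}dx_1
\lesssim\int\|z\|_{L^2_{x_2}}^{1/2}\|\partial_2z\|_{L^2_{x_2}}^{3/2}dx_1
\le\|z\|^{1/2}\|\partial_2z\|^{3/2}.
$$

Also $\int\|e^{-\tau|\xi|^2/2}\|_{L^2_{\xi_2}}d\xi_1=C\tau^{-3/4}$. Cauchy–Schwarz in $\xi_2$ now gives

$$
J(t)\lesssim\|z_{\rm in}\|^{1/2}\int_0^t(t-s)^{-3/4}D(s)^{3/2}\,ds .
$$

By (HLS), $\|J\|_{L^2(0,T)}\lesssim\|z_{\rm in}\|^{1/2}\|D\|_{L^2(0,T)}^{3/2}$. ∎

## 4. The weighted energy

Fix $\delta_0\in(0,1]$ such that $E\le\delta_0$ implies $\|b_2\|_{L^\infty}\le\frac12$.

**Lemma 2.** *There are absolute constants $\kappa,c,C>0$ such that, for every smooth solution with $E\le\delta_0$ on $[0,T]$, the functional*
$$
\mathcal E=\|z\|_{H^2}^2+\int\big((1+b_2)^{-6}-1\big)|\partial_1^2b_2|^2\,dx-\kappa\langle u,\partial_2b\rangle_{H^1}
$$
*satisfies*
$$
cE^2\le\mathcal E\le CE^2,\qquad \frac{d\mathcal E}{dt}+cD^2\le CEN^2 .
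$$

*Proof.* Let $\mathcal L=\partial_t+u\cdot\nabla$. Since $\nabla\cdot u=0$, we have $\frac d{dt}\int f\,dx=\int\mathcal Lf\,dx$.

**Step 1: all derivatives except $\partial_1^2b_2$.** By (7), $\langle\partial_i^2\mathbb PF,\partial_i^2u\rangle=-\langle\partial_iF,\partial_i^3u\rangle=O(EN^2)$. So, for $i=1,2$,

$$
\tfrac12\tfrac d{dt}\|\partial_i^2u\|^2+\|\nabla\partial_i^2u\|^2=\langle\partial_2\partial_i^2b,\partial_i^2u\rangle+O(EN^2).
\tag{10}
$$

For the magnetic field,
$$
\mathcal L\,\partial_i^2b_j=\partial_2\partial_i^2u_j+\partial_i^2(b\cdot\nabla u_j)-[\partial_i^2,u]\cdot\nabla b_j .
$$
By (6), the last two terms are $O(ED)$ in $L^2$. The three functions $\partial_2^2b_1$, $\partial_2^2b_2$ and $\partial_1^2b_1=-\partial_1\partial_2b_2$ have $L^2$ norm at most $D$. Therefore

$$
\tfrac12\tfrac d{dt}\|\partial_i^2b_j\|^2=\langle\partial_2\partial_i^2u_j,\partial_i^2b_j\rangle+O(EN^2)\qquad\text{for }(i,j)\ne(1,2).
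\tag{11}
$$

**Step 2: the derivative $\partial_1^2b_2$.** Put
$$\rho=1+b_2\in[\tfrac12,\tfrac32],\qquad q=\partial_1^2b_2,\qquad a=\partial_2u_2=-\partial_1u_1 .$$
The equation for $b_2$ is
$$
\mathcal L\rho=a\rho+b_1\partial_1u_2 .
$$
Apply $\partial_1^2$ and use $[\partial_1^2,u_1]\partial_1\rho=-2aq-\partial_1\rho\,\partial_1a$. This gives
$$
\mathcal Lq=3aq+3\partial_1\rho\,\partial_1a+\rho\,\partial_1^2a+R,\qquad
R=\partial_1^2(b_1\partial_1u_2)-[\partial_1^2,u_2]\partial_2b_2 .
$$
By (6), $\|R\|\lesssim N^2$. When we combine the two equations, the terms $\pm3a\rho^{-6}q^2$ cancel:

$$
\tfrac12\mathcal L(\rho^{-6}q^2)=qS+\rho^{-6}qR-3\rho^{-7}b_1\partial_1u_2\,q^2,
\tag{12}
$$

where $S=\rho^{-5}\partial_1^2a+3\rho^{-6}\partial_1\rho\,\partial_1a$. The integrals of the last two terms in (12) are $O(EN^2)$ and $O(KDE^2)$. Since $E\le1$, both are $O(EN^2)$.

To treat $qS$, put $m=\rho^{-5}-1$. The chain rule and $H^1\subset L^4$ give $\|m\|_{H^2}\lesssim E$ and $\|\partial_2m\|_{H^1}\lesssim D$. We have $S=(1+m)\partial_1^2a-\frac35\partial_1m\,\partial_1a$ and $a=\partial_2u_2$, so

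$$
S=\partial_2\partial_1^2u_2+\partial_2g-\Big(\partial_2m\,\partial_1^2u_2-\tfrac35\partial_1\partial_2m\,\partial_1u_2\Big),
\qquad g=m\,\partial_1^2u_2-\tfrac35\partial_1m\,\partial_1u_2 .
$$

The bracket has $L^2$ norm $\lesssim\|\partial_2m\|_{H^1}\|\nabla u\|_{H^2}\lesssim D^2$, so its inner product with $q$ is $O(ED^2)$. By (6), $\|g\|_{H^1}\lesssim ED$. Two integrations by parts then give
$$
\langle q,\partial_2g\rangle=\langle\partial_1\partial_2b_2,\partial_1g\rangle=O(ED^2).
$$
Integrating (12), we obtain the missing case of (11), with a weight on the left:

$$
\tfrac12\tfrac d{dt}\|\rho^{-3}\partial_1^2b_2\|^2=\langle\partial_2\partial_1^2u_2,\partial_1^2b_2\rangle+O(EN^2).
\tag{13}
$$

Add (5), (13) and all cases of (10) and (11). The inner products on the right cancel because $\partial_2$ is skew-adjoint. Hence

$$
\frac12\frac d{dt}\Big(\|z\|_{H^2}^2+\int(\rho^{-6}-1)q^2\,dx\Big)+\|\nabla u\|_{H^2}^2=O(EN^2).
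\tag{14}
$$

The quantity in parentheses is $E^2$ with $\|q\|^2$ replaced by $\|\rho^{-3}q\|^2$, so it is comparable to $E^2$.

**Step 3: dissipation of $\partial_2b$.** By (4), (7) and Young's inequality,

$$
\begin{aligned}
\tfrac d{dt}\langle u,\partial_2b\rangle_{H^1}
&=\langle\partial_2b+\Delta u+F,\partial_2b\rangle_{H^1}-\langle\partial_2u,\partial_2u+G\rangle_{H^1}\\
&\ge\tfrac12\|\partial_2b\|_{H^1}^2-C\|\nabla u\|_{H^2}^2-CEN^2 .
\end{aligned}
$$

Also $|\langle u,\partial_2b\rangle_{H^1}|\lesssim E^2$. Subtracting $\kappa$ times the displayed inequality from twice (14), with $\kappa$ small, proves the lemma. ∎

## 5. Proof of the theorem

### The a priori bound

For a smooth solution, let
$$X(T)=\sup_{[0,T]}E^2+\int_0^TD^2dt .$$
Suppose that $X(T)\le\delta_0^2$. Lemma 1 gives $\int_0^TN^2dt\lesssim X(T)$. Integrating Lemma 2 then gives
$$
X(T)\le C_1E(0)^2+C_1X(T)^{3/2}
$$
with an absolute constant $C_1\ge1$.

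Put $\delta=\min(\delta_0,1/(2C_1))$ and $\epsilon_0=\delta/(2\sqrt{C_1})$, and assume $E(0)\le\epsilon_0$. Then
$$X(T)\le\delta^2\quad\Longrightarrow\quad X(T)\le2C_1E(0)^2\le\tfrac12\delta^2 .$$
The function $X$ is continuous and $X(0)<\delta^2$. So $X(T)\le2C_1E(0)^2$ for as long as the smooth solution exists. Together with Lemma 1, this proves (2) on the interval of existence.

### Existence and uniqueness

The rest is the standard energy method [6, Chapter 3], which we include for completeness.

**Two routine inequalities.** For $|\beta|+|\gamma|=k$, Moser's inequality [8, Chapter 13, §3] states that
$$\|\partial^\beta f\,\partial^\gamma g\|\le C_k\big(\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}\big).$$
Since $F$ is in divergence form, it gives
$$|\langle\partial_i^kF,\partial_i^ku\rangle|\le C_k\|z\|_{L^\infty}\|z\|_{H^k}\|\nabla u\|_{H^k}.$$
It also applies to $\partial_i^kG+u\cdot\nabla\partial_i^kb$, which is a sum of products $\partial^\beta b\,\partial^\gamma\nabla u$ with $|\beta|+|\gamma|=k$. By Young's inequality, smooth solutions therefore satisfy

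$$
\tfrac d{dt}\|z\|_{H^k}^2+\|\nabla u\|_{H^k}^2\le C_k\big(\|\nabla u\|_{L^\infty}+\|z\|_{L^\infty}^2\big)\|z\|_{H^k}^2\qquad(k\ge2).
\tag{15}
$$

Next, let $z,\tilde z\in L^\infty(0,T;H^2)$ be two solutions with $u,\tilde u\in L^2(0,T;H^3)$. Their time derivatives lie in $L^2(0,T;H^1)$, which justifies the $L^2$ estimate for $y=z-\tilde z=(v,\varphi)$. Use the divergence form of $F-\tilde F$ and the identity
$$G-\tilde G=\varphi\cdot\nabla u+\tilde b\cdot\nabla v-v\cdot\nabla b-\tilde u\cdot\nabla\varphi .$$
The last term is orthogonal to $\varphi$, so
$$
\tfrac12\tfrac d{dt}\|y\|^2+\|\nabla v\|^2\lesssim\|\nabla u\|_{L^\infty}\|y\|^2+\big(\|z\|_{H^2}+\|\tilde z\|_{H^2}\big)\|v\|_{H^1}\|y\| .
$$
By Young's inequality,

$$
\tfrac d{dt}\|y\|^2\lesssim\big(1+\|\nabla u\|_{H^2}+\|z\|_{H^2}^2+\|\tilde z\|_{H^2}^2\big)\|y\|^2 .
\tag{16}
$$

Gronwall's lemma now gives uniqueness.

**Smooth data.** Let $z_{\rm in}$ belong to every $H^k$. Truncate $z_{\rm in}$, $F$ and $G$ in (4) to the frequencies $|\xi|\le n$. This gives an ODE in the space of divergence-free $L^2$ pairs with spectrum in that ball. Its solutions satisfy (15) uniformly in $n$.

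For $k=2$, Young's inequality turns (15) into
$$\tfrac d{dt}E^2+\tfrac12\|\nabla u\|_{H^2}^2\lesssim E^4 .$$
So $E$ and $\int\|\nabla u\|_{L^\infty}dt$ are bounded on a time interval whose length depends only on an upper bound for $\|z_{\rm in}\|_{H^2}$. On this interval, (15) bounds every $H^k$ norm, and the equation bounds the time derivatives.

The Arzelà–Ascoli theorem yields a smooth solution on this interval. By restarting, it continues for as long as $E$ stays bounded. If $\|z_{\rm in}\|_{H^2}\le\epsilon_0$, the a priori bound shows that it is global and satisfies (2).

**Data in $H^2$.** Let $\|z_{\rm in}\|_{H^2}\le\epsilon_0$. Truncating $z_{\rm in}$ to $|\xi|\le n$ does not increase its norm, so the corresponding smooth solutions $z^n$ are global and satisfy (2) uniformly. By (16), they form a Cauchy sequence in $C([0,T];L^2)$ for every $T$. By interpolation, they converge in $C([0,T];H^s)$ for every $s<2$. The limit solves (4), and hence (1) with $\nabla P=F-\mathbb PF$. It satisfies (2) by weak lower semicontinuity.

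It remains to check continuity in $H^2$. Since $u\in L^2(0,T;H^3)$ and $\partial_tu\in L^2(0,T;H^1)$, we have $u\in C([0,T];H^2)$. Each $\partial_i^2b_j$ solves the transport equation displayed in Step 1 of Lemma 2. Its source lies in $L^2(0,T;L^2)$, and its velocity is divergence free and lies in $L^1(0,T;W^{1,\infty})$. Integration along the measure-preserving flow gives $\partial_i^2b_j\in C([0,T];L^2)$. Hence $b\in C([0,T];H^2)$. ∎
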